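\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\soup}{{\cal A}}
\newcommand{\loops}{{\cal L}}
\newcommand{\W}{{\cal W}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\begin{center}
{\LARGE\bf Random Walk and Brownian Loop Soups\\[1ex] at Bounded Distance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.3in}

\begin{abstract}
Lawler and Trujillo Ferreras coupled the random walk loop soup of mesh $1/N$ with the Brownian loop soup so that, with high probability, the loops in a bounded region that are not too small are matched with error $O(N^{-1}\log N)$. We show that for loops taken up to reparametrization the optimal error is $O(N^{-1})$. Our coupling works in every dimension $d\ge2$, succeeds with probability one, and matches every random walk loop in the whole lattice. The proof replaces the approximation of Koml\'os, Major, and Tusn\'ady by a subdivision of space. It also shows that simple random walk can be kept within a constant distance of a time change of Brownian motion for all time.
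\end{abstract}

\section{Introduction}

The Brownian loop soup of Lawler and Werner \cite{LW} is the scaling limit of the random walk loop soup of Lawler and Trujillo Ferreras \cite{LT}. The known quantitative forms of this fact rest on the strong approximation of \cite{KMT}, from which they inherit a logarithmic error and an exceptional event. In this paper we show that both are due to the time parametrization. If a loop is regarded as an oriented closed curve, with no root and no clock, then the two soups can be coupled so that corresponding loops are never more than a fixed number of lattice spacings apart. Traces, clusters, outer boundaries and winding numbers all depend on the loops only in this sense.

We begin with the definitions. Fix $d\ge2$. We write $|x|$ for the maximum norm on $\R^d$, which is used for all distances and diameters, and $\|x\|$ for the Euclidean norm. A {\em curve} is a continuous map $\gamma:[0,t_\gamma]\to\R^d$ with $0<t_\gamma<\infty$. It is a {\em loop}, with {\em root} $\gamma(0)$, if $\gamma(t_\gamma)=\gamma(0)$. Lattice paths are made into curves by linear interpolation. The Brownian loop measure is
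\[ \mu=\int_{\R^d}\int_0^\infty \frac{1}{t\,(2\pi t)^{d/2}}\;\mu^{\rm br}_t(z)\,dt\,dz, \]
where $\mu^{\rm br}_t(z)$ is the law of the Brownian bridge from $z$ to $z$ of duration $t$. The random walk loop measure $\tilde\mu$ gives mass $(2n)^{-1}(2d)^{-2n}$ to every nearest neighbor loop in $\Z^d$ with $2n\ge2$ steps. The soups $\soup_\lambda$ and $\tilde\soup_\lambda$ are Poisson point processes with intensities $\lambda\mu$ and $\lambda\tilde\mu$; loops of $\tilde\soup_\lambda$ are counted with multiplicity. Dividing space by $N$, and time by $N^2$ and $dN^2$ respectively, gives $\soup_{\lambda,N}$ and $\tilde\soup_{\lambda,N}$. The first of these is again a Brownian loop soup.

For $d=2$ and $2/3<\theta<2$, Theorem 1.1 of \cite{LT} pairs the loops of $\soup_{\lambda,N}$ and $\tilde\soup_{\lambda,N}$ that, up to rounding, are rooted in a disk of radius $r$ and have duration greater than $N^{\theta-2}$. Outside an event of probability $O((\lambda+1)r^2N^{2-3\theta})$ the pairing is a bijection and
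\begin{equation}\label{old}
\sup_{0\le s\le1}|\gamma(st_\gamma)-\tilde\gamma(st_{\tilde\gamma})|\le c\,N^{-1}\log N .
\end{equation}
Sapozhnikov and Shiraishi \cite{SS} treated $d\ge3$ and $\theta>2d/(d+4)$, with a larger error. The strongest result we know of is due to Qian \cite{Q}, who allows every $\theta>0$ and makes the exceptional probability smaller than any given power of $N$. The error there is again \eqref{old}. (For $d\ge3$ this is proved for continuous time walks, and it carries over to discrete time if the parametrization is ignored.) Pang \cite{P} proves convergence, without a rate, on more general planar graphs, using the distance between loops that we define next.

For two curves let
\[ \rho(\gamma,\gamma')=\inf_\sigma\ \sup_{0\le t\le t_\gamma}|\gamma(t)-\gamma'(\sigma(t))|, \]
where $\sigma$ ranges over increasing homeomorphisms from $[0,t_\gamma]$ to $[0,t_{\gamma'}]$. For two loops let $\rho_\circ(\gamma,\gamma')$ be the infimum of $\rho$ over all choices of their roots. This dominates the Hausdorff distance between the traces.

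\begin{theorem}\label{main}
There are constants $0<\delta,C_0<\infty$, depending only on $d$, and a coupling of $(\soup_\lambda)_{\lambda>0}$ and $(\tilde\soup_\lambda)_{\lambda>0}$ such that:
\begin{itemize}
\item both families increase with $\lambda$, and their joint law is invariant under translations by $\Z^d$;
\item with probability one, for every $\lambda$ there is a bijection between $\tilde\soup_\lambda$ and $\{\gamma\in\soup_\lambda:\diam\gamma>\delta\}$ under which every pair satisfies
\[ \rho_\circ(\gamma,\tilde\gamma)\le C_0 . \]
\end{itemize}
Consequently, for all $N$ at once, all loops of $\tilde\soup_{\lambda,N}$ and all loops of $\soup_{\lambda,N}$ of diameter greater than $\delta/N$ are matched with $\rho_\circ(\gamma,\tilde\gamma)\le C_0/N$.
\end{theorem}

The order $1/N$ is optimal, since a fraction at least $2^{-d}$ of the Brownian loops of any given size have their root at distance at least $1/(4N)$ from every edge of $N^{-1}\Z^d$. Reparametrization cannot be avoided either: with the linear time change of \eqref{old} the logarithm is necessary (Proposition \ref{lower}). In contrast to \cite{LT,Q}, we do not match roots, and we do not match durations to within $O(N^{-2})$. The latter would be incompatible with the theorem, because $\soup_\lambda$ contains loops of duration less than one and arbitrarily large diameter. In a bounded region the two clocks do agree to within $N^{-1/2+\epsilon}$ with high probability (Proposition \ref{clock}).

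The same proof gives a result for a single path. In one dimension it would follow from Skorokhod embedding. Here the $\sigma_k$ are not claimed to be stopping times.

\begin{theorem}\label{path}
There is a $C=C(d)<\infty$ such that one can couple a simple random walk $S$ in $\Z^d$ and a Brownian motion $B$ in $\R^d$, both started at $0$, with random times $0=\sigma_0\le\sigma_1\le\cdots$ tending to infinity, so that with probability one
\[ |B_t-S_k|\le C\qquad\mbox{for all } k\ge0 \mbox{ and } \sigma_k\le t\le\sigma_{k+1}. \]
\end{theorem}

As in \cite{KMT}, we work from large scales to small ones, but we cut curves where they leave boxes and not at prescribed times. In a box of size $R$ the discrete and continuous exit distributions agree up to a factor $1+O(R^{-2})$. An isoperimetric inequality shows that a change of density of this order can be achieved by moving every path a distance $O(R\cdot R^{-2})$. These distances are summable over a geometric sequence of scales.

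The paper is organized as follows. Section \ref{strongsec} states the approximation result that we need, and Section \ref{soupsec} derives Theorem \ref{main} from it. Sections \ref{domainsec} and \ref{timesec} deal with bounded domains and with the time parametrization. The approximation result and Theorem \ref{path} are proved in Section \ref{multisec}. Unless stated otherwise, $c$, $C$ and the constants implicit in $O(\cdot)$ and $\asymp$ are positive, depend only on $d$, and may change from line to line.

\section{Strong approximation}\label{strongsec}

Consider a Polish space with a continuous pseudometric $\rho$. Curves form such a space if $\gamma$ is identified with $(t_\gamma,\gamma(t_\gamma\,\cdot))$. Put $A^r=\{x:\rho(x,A)\le r\}$. For finite measures $P,Q$ of equal mass, let $\W(P,Q)$ be the least $r$ for which they have a coupling carried by $\{\rho\le r\}$. Strassen's theorem \cite[Theorem 11]{St} says that
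\begin{equation}\label{strassen}
\W(P,Q)\le r\quad\Longleftrightarrow\quad P(A)\le Q(A^r)\mbox{ for all Borel sets } A .
\end{equation}
The distance $\W$ satisfies the triangle inequality, and by \eqref{strassen} a bound $\W(P_\omega,Q_\omega)\le r$ is preserved by integration over $\omega$. When $P$ and $Q$ depend measurably on a parameter, the coupling can be chosen measurably as well (apply \cite[Corollary 5.22]{V} to the cost $(\rho-r)_+\wedge1$). We use these facts without comment. For sets of loops, $A^r$ is formed with $\rho_\circ$.

For a loop $\gamma$ let $\ext\gamma=(\min\gamma_j,\max\gamma_j)_{1\le j\le d}\in\R^{2d}$ list the extreme values of its coordinates. For $R>0$ and $x\in\R^{2d}$ put
\[ U_{R,x}=\{\gamma:\ R\le\diam\gamma\le2R,\ \ |\ext\gamma-x|\le R/100\}. \]

\begin{proposition}\label{local}
There is a $C_1$ such that for all $R\ge C_1$, all $x$, and all Borel sets $A\subset U_{R,x}$,
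\[ \tilde\mu(A)\le(1+C_1/R)\,\mu(A^{C_1}),\qquad \mu(A)\le(1+C_1/R)\,\tilde\mu(A^{C_1}). \]
\end{proposition}

The proof is in \S\ref{proofsec}. There is no additive error, so the inequalities are informative for sets of arbitrarily small measure. This is why Theorem \ref{main} has no exceptional event.

\section{Constructing the coupled soups}\label{soupsec}

Every nonconstant loop can be written uniquely as $\gamma(t)=z+w\,\zeta(t/w^2)$, where $w=\diam\gamma$ and $\zeta$ is a loop of diameter one rooted at $0$. By Brownian scaling, in these coordinates
\begin{equation}\label{polar}
\mu=dz\times w^{-d-1}dw\times\Pi(d\zeta).
\end{equation}
The measure $\Pi$ is finite, because the diameter of a Brownian bridge has a finite $d$th moment. We use \eqref{polar} to remove the factors $1+C_1/R$.

\begin{lemma}\label{global}
There are $C_3,w_0$ such that every Borel set $A$ of loops of diameter at least $w_0$ satisfies $\tilde\mu(A)\le\mu(A^{C_3})$ and $\mu(A)\le\tilde\mu(A^{C_3})$.
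\end{lemma}

\begin{proof}
Give the pairs $(R,x)$ the measure $\omega=(R/50)^{-2d}(R\log2)^{-1}\,dx\,dR$. If $\gamma$ has large diameter $w$, then
\[ \omega\{(R,x):\gamma\in U_{R,x}\}=1,\qquad \omega\{(R,x):\gamma\in U_{R,x}^{C_1}\}\le1+C/w . \]
Indeed, the second condition forces $w/2-C_1\le R\le w+2C_1$ and $|\ext\gamma-x|\le R/100+C_1$. Apply Proposition \ref{local} to $A\cap U_{R,x}$, whose $C_1$-neighborhood lies in $A^{C_1}\cap U_{R,x}^{C_1}$. Integrate the first inequality against $\omega$, and the second against $(1-C_2/(2R))\,\omega$. If $C_2$ is large enough and all loops in $A$ are sufficiently large, we get
\begin{equation}\label{weighted}
\tilde\mu(A)\le\int_{A^{C_1}}\Big(1+\frac{C_2}w\Big)\,d\mu,\qquad
\int_A\Big(1-\frac{C_2}w\Big)\,d\mu\le\tilde\mu(A^{C_1}).
\end{equation}

Let $\Phi$ be the map $(z,w,\zeta)\mapsto(z,w-C_2,\zeta)$. It moves each loop by at most $C_2$. Put $s=C_2/(w-C_2)$. If $s\le1/2$ on a set $E$ of large loops, then \eqref{polar} gives
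\begin{align*}
\mu(\Phi E)&=\int_E(1+s)^{d+1}\,d\mu\ \ge\ \int_E\Big(1+\frac{C_2}w\Big)\,d\mu,\\
\int_{\Phi E}\Big(1-\frac{C_2}w\Big)\,d\mu&=\int_E(1-s)(1+s)^{d+1}\,d\mu\ \ge\ \mu(E).
\end{align*}
Together with \eqref{weighted} this yields $\tilde\mu(A)\le\mu(\Phi(A^{C_1}))$ and $\mu(A)\le\tilde\mu((\Phi A)^{C_1})$. Take $C_3=C_1+C_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the set of loops with $\min\gamma_j\in[0,1)$ for all $j$. This is a fundamental domain for the translations by $\Z^d$. So is the set of loops rooted in $[0,1)^d$, and an invariant measure gives the two sets the same mass. Hence
\[ \tilde\mu(X)=\sum_{n\ge1}\frac{\Prob\{S_{2n}=0\}}{2n}\in(0,\infty),\qquad
\mu(X\cap\{\diam>\delta\})=\frac{|\Pi|}{d\,\delta^{d}}, \]
where $|\Pi|$ is the mass of $\Pi$. Choose $\delta$ to make these equal, and call the two restricted measures $\tilde P$ and $P$. We may assume that $w_0>\delta+2C_3$.

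Give $X$ the pseudometric $\bar\rho(\gamma,\gamma')=\min_{z\in\Z^d}\rho_\circ(\gamma+z,\gamma')$, and write $A^{[r]}$ for the corresponding neighborhoods. If $A\subset X$ contains only loops of diameter at least $w_0$, then
\begin{equation}\label{quotient}
\tilde P(A)\le P(A^{[C_3]}),\qquad P(A)\le\tilde P(A^{[C_3]}).
\end{equation}
To see this, apply Lemma \ref{global} to the union of the $A+z$ with $|z|\le n$. Its $C_3$-neighborhood is covered by the $A^{[C_3]}+z$ with $|z|\le n+C_3+1$. Divide by $(2n)^d$ and let $n\to\infty$.

Let $C_0=C_3+w_0+1$. We claim that $\tilde P(A)\le P(A^{[C_0]})$ for every Borel $A\subset X$. By \eqref{quotient} we may suppose that $A$ contains a loop of diameter less than $w_0$. Any two such loops in $X$ are within $w_0+1$ of each other, so $E=X\setminus A^{[C_0]}$ contains none of them. Also $E^{[C_3]}$ is disjoint from $A$. Thus $P(E)\le\tilde P(X\setminus A)$ by \eqref{quotient}, and the claim follows because the total masses agree.

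By \eqref{strassen}, $P$ and $\tilde P$ have a coupling under which $\bar\rho(\gamma,\tilde\gamma)\le C_0$. Translate $\gamma$ by the lexicographically first minimizing $z$, so that $\rho_\circ(\gamma,\tilde\gamma)\le C_0$, and then sum the resulting measure over all simultaneous translations of the pair. This gives a $\Z^d$-invariant measure $\hat\mu$ on pairs at distance at most $C_0$. Its marginals are $\mu$ restricted to $\{\diam>\delta\}$, and $\tilde\mu$.

Take a Poisson process of triples $(\gamma,\tilde\gamma,s)$ with intensity $\hat\mu\times ds$, $s>0$. Add an independent Poisson process of pairs $(\gamma,s)$ for the Brownian loops of diameter at most $\delta$. The loops with $s\le\lambda$ form $\soup_\lambda$ and $\tilde\soup_\lambda$, and the triples give the bijection.
\end{proof}

\section{Bounded domains}\label{domainsec}

Let $D$ be any domain. In the coupling above, if a loop of either rescaled soup lies in $D$ at distance more than $C_0/N$ from the boundary, then its partner lies in $D$. For convex domains the remaining loops are easy to count.

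\begin{corollary}
Let $D$ be a bounded convex domain. There is a $c_D$ such that for $N\ge c_D$ and $\epsilon\ge\delta/N$ the following holds outside an event of probability at most $c_D\,\lambda\,N^{-1}\epsilon^{-d}$. A loop of $\soup_{\lambda,N}$ of diameter greater than $\epsilon$ lies in $D$ if and only if its partner does.
\end{corollary}

\begin{proof}
By translation invariance of $\mu$ we may take $0\in D$. A loop for which the conclusion fails lies in $(1+\eta)D$ but not in $(1-\eta)D$, where $\eta=c_D'/N\le1/2$. By scale invariance, the measure of such loops of diameter greater than $\epsilon$ equals
\[ \mu\{\gamma\subset D:\ \epsilon/(1+\eta)<\diam\gamma\le\epsilon/(1-\eta)\}. \]
By \eqref{polar} this is at most $C\,{\rm vol}(D)\,\eta\,\epsilon^{-d}$.
\end{proof}

\section{Time parametrization}\label{timesec}

We first check that no coupling improves the order of \eqref{old} for loops of comparable durations. The argument is the classical one based on large increments, as in \cite{ER}.

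\begin{proposition}\label{lower}
Let $\gamma$ have law $\mu^{\rm br}_t(z)$. With probability tending to one as $t\to\infty$, every lattice loop $\tilde\gamma$ with at most $2dt$ steps satisfies
\[ \sup_{0\le s\le1}|\gamma(st)-\tilde\gamma(st_{\tilde\gamma})|\ge\frac{\log t}{20d}. \]
\end{proposition}

\begin{proof}
Let $k=(\log t)/(10d^2)$. For large $t$, a Brownian increment over time $k$ exceeds $3dk$ with probability at least $e^{-5d^2k}=t^{-1/2}$. There are $\lfloor t/2k\rfloor$ disjoint intervals of length $k$ in $[0,t/2]$, and on $[0,t/2]$ the bridge has density at most $2^{d/2}$ with respect to Brownian motion. So with probability tending to one, $\gamma$ has such an increment. The corresponding increment of $\tilde\gamma$ is at most $2dk$. Hence the two loops are at least $dk/2$ apart at one end of the interval.
\end{proof}

On the other hand, the time changes in Theorem \ref{main} are close to linear. We state this for the unscaled soups, where macroscopic durations are of order $N^2$.

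\begin{proposition}\label{clock}
For all $a,\epsilon>0$ there is a $c=c(a,\epsilon,d)$ such that the following holds in the coupling of Theorem \ref{main}, outside an event of probability at most $c\lambda N^{-a}$. If $\gamma$ is paired with $\tilde\gamma\subset[-N,N]^d$, and $\eta,\tilde\eta$ are arcs of these loops with $\rho(\eta,\tilde\eta)\le2C_0$, then $|t_\eta-t_{\tilde\eta}/d|\le c\,N^{3/2+\epsilon}$.
\end{proposition}

\begin{proof}
We may take $N$ large, and constants may depend on $a,\epsilon$. Let $J_k(\eta)$ be the largest number of nonoverlapping time intervals on each of which the first coordinate of $\eta$ oscillates by at least $k$. Then $J_k$ is additive under concatenation up to an error of one, and
\begin{equation}\label{osc}
J_{k+4C_0}(\eta)\le J_k(\tilde\eta)\le J_{k-4C_0}(\eta).
\end{equation}
The intervals can be chosen greedily. Their lengths are then i.i.d., with mean $k^2/2$ for Brownian motion, and with mean $dk(k+1)/2$ for the walk when $k$ is an integer. After division by $k^2$ they have uniformly exponential tails. Take $k=\sqrt N+O(1)$. By Bernstein's inequality, outside an event of probability $O(N^{-a-d})$, all arcs of a Brownian path or a walk of duration at most $N^{2+\epsilon}$ satisfy, respectively,
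\begin{equation}\label{renewal}
t_\eta=\tfrac12NJ_k(\eta)+O(N^{3/2+\epsilon}),\qquad t_{\tilde\eta}/d=\tfrac12NJ_k(\tilde\eta)+O(N^{3/2+\epsilon}).
\end{equation}
The same is true for bridges, since each half of a bridge has bounded density with respect to the unconditioned path.

Now consider the loops in $[-2N,2N]^d$. Those of duration greater than $N^{2+\epsilon}$ have measure decaying faster than any power of $N$. So do the Brownian loops of duration less than one and diameter at least $\sqrt N/2$, and the other loops of duration less than one satisfy \eqref{renewal} trivially. The loops of duration at least one rooted in the cube have measure $O(N^d)$. Thus \eqref{renewal} fails on a set of loops of measure $O(N^{-a})$. Conclude by \eqref{osc} with $k=\lfloor\sqrt N\rfloor$.
\end{proof}

\section{The multiscale approximation}\label{multisec}

\subsection{Introduction}

A {\em box} is a set $D=\prod_j(a_j,b_j)$, and it is a {\em lattice box} if the $a_j,b_j$ are integers. We write $L_j=b_j-a_j$ and $\ell(D)=\max_jL_j$. The {\em walls} of $D$ are the hyperplanes $\{x_j=a_j\}$ and $\{x_j=b_j\}$, and its faces are taken to be relatively open. Put
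\[ \phi_{D,j}(t)=\sin\frac{\pi(t-a_j)}{L_j},\qquad \phi_D(x)=\prod_j\phi_{D,j}(x_j),\qquad \phi^i_D(x)=\prod_{j\ne i}\phi_{D,j}(x_j). \]
For $x\in D$ and $y$ in a face, let $H_D(x,y)$ be the Poisson kernel. Let $Q_D^{x,y}$ be the law of Brownian motion started at $x$, stopped on leaving $D$, and conditioned to leave at $y$. For lattice boxes and lattice points, $\tilde H_D(x,y)$ and $\tilde Q_D^{x,y}$ are the exit probability and the conditioned law of simple random walk. We call $(D,x,y)$ {\em admissible} if $|x-y|$ and all the $L_j$ are at least $\ell(D)/100$.

In the setting of Section \ref{strongsec}, call a probability measure $Q$ {\em $K$-expanding} if
\[ Q(A^{Kt})\ge Q(A)^{1-t}\qquad\mbox{for all Borel $A$ and } 0<t\le1/2 . \]
We need three lemmas, which are proved in \S\ref{expsec}--\S\ref{kernelsec}.

\begin{lemma}\label{expand}
{\rm (a)} A log-concave probability measure on a separable Banach space whose support has diameter at most $K$ is $K$-expanding.

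{\rm (b)} Let $Q$ be $K$-expanding, and let $M\ge0$ and $b>0$ satisfy $\int e^{M/b}dQ\le e$. Let $P$ be a probability measure with a positive density $F$ with respect to $Q$, and suppose that
\[ |\log F(x)-\log F(x')|\le\epsilon\,(M(x)+M(x'))\qquad\mbox{for all } x,x'. \]
If $0<b\epsilon\le1/8$, then $\W(P,Q)\le4Kb\epsilon$.
\end{lemma}

By Jensen's inequality, a bound $\int e^{cM}dQ\le C$ allows us to take $b=O(1)$.

\begin{lemma}\label{box}
{\rm (a)} If $(D,x,y)$ is admissible, then $Q_D^{x,y}$ is $C\ell(D)$-expanding for $\rho$.

{\rm (b)} If $(D,x',y')$ is also admissible, then $\W(Q_D^{x,y},Q_D^{x',y'})\le C(|x-x'|+|y-y'|)$.

{\rm (c)} If $A$ is a Borel set of loops in a box $D$, then $\mu(A^{C\ell(D)t})\ge\mu(A)^{1-t}$ for $0<t\le1/2$.
\end{lemma}

\begin{lemma}\label{kernel}
Let $(D,x,y)$ be admissible, with $y$ in a face normal to $e_i$, and let $R=\ell(D)$. Then
\[ H_D(x,y)=R^{1-d}\,\phi_D(x)\,\phi_D^i(y)\,e^{g(x,y)}, \]
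where $g=O(1)$, the second derivatives of $g$ are $O(R^{-2})$, and
\[ |\partial_{x_j}g|\le CR^{-2}\dist(x_j,\{a_j,b_j\}),\qquad |\partial_{y_j}g|\le CR^{-2}\dist(y_j,\{a_j,b_j\}). \]
For a lattice box with $R\ge C$ and lattice points, $\tilde H_D(x,y)=H_D(x,y)\,[1+O(R^{-2})]$.
\end{lemma}

\subsection{Skeletons}

We first say how to round a point of a hyperplane to the lattice. Consider an integer interval $(0,L)$ with $L\ge2$. Both $\int_0^L\sin^2(\pi t/L)\,dt$ and $\sum_{m=1}^{L-1}\sin^2(\pi m/L)$ equal $L/2$. So we can divide $(0,L)$ into consecutive intervals $I_1,\dots,I_{L-1}$ such that $\sin^2(\pi t/L)/\sin^2(\pi m/L)$ is a probability density on $I_m$. This is a quantile coupling. With $s=\min\{m,L-m\}$,
\begin{equation}\label{cell}
\mbox{$I_m$ has endpoints $m\pm\frac12+O(1/s)$, and the density has mean $m+O(1/s)$.}
\end{equation}
Indeed, for $t=m\pm\frac12$,
\[ \int_0^t\sin^2\frac{\pi u}L\,du-\sum_{0<k<t}\sin^2\frac{\pi k}L=\frac14\,\sin\frac{2\pi t}L\,\Big[\frac1{\sin(\pi/L)}-\frac L\pi\Big]=O\Big(\frac s{L^2}\Big). \]
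By concavity of the sine, the average of $\sin^2(\pi u/L)$ over any subinterval of $[0,L]$ with endpoint $t$ is at least $cs^2/L^2$. This locates the endpoints. The mean follows because the density is $1+O(1/s)$ on $I_m$. Other integer intervals are divided by translation.

A {\em mark} is a lattice point $z$ together with a direction $i$ and a lattice box $\hat D\ni z$, called its {\em birth box}. Its {\em cell} is the set of $y$ with $y_i=z_i$ and $y_j\in I_{z_j}$ for $j\ne i$, where $I_{z_j}$ comes from the $j$th side of $\hat D$. On the cell define
\[ \psi(y)=\phi^i_{\hat D}(y)/\phi^i_{\hat D}(z),\qquad \kappa(dy)=\psi(y)^2\,dy . \]
Then $\kappa$ is a log-concave probability measure carried within distance $C$ of $z$. We also allow {\em pinned} marks, for which the cell is $\{z\}$, $\psi=1$, and $\kappa$ is the point mass.

A {\em skeleton} $\Sigma$ consists of marks $z_0,\dots,z_p$ and lattice boxes $D_1,\dots,D_p$, with the cell of $z_{n-1}$ in $D_n$ and the cell of $z_n$ in a face of $D_n$. It is either {\em open}, meaning that $z_0$ and $z_p$ are pinned, or {\em closed}, meaning that they are the same mark. No other marks are pinned. A skeleton determines two laws on curves.
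\begin{itemize}
\item Under $\tilde Q^\Sigma$ we concatenate independent {\em pieces} with laws $\tilde Q_{D_n}^{z_{n-1},z_n}$.
\item Under $Q^\Sigma$ we first choose points $y_n$ in the cells, with density proportional to $\prod_nH_{D_n}(y_{n-1},y_n)$ and with $y_0=y_p$ if $\Sigma$ is closed. We then concatenate independent pieces with laws $Q_{D_n}^{y_{n-1},y_n}$.
\end{itemize}

Given a box $D$, a direction $i$ and integers $a_i<u<v<b_i$, we {\em cut} $D$ into the overlapping boxes $D^-=D\cap\{x_i<v\}$ and $D^+=D\cap\{x_i>u\}$. A skeleton is {\em initial} if it is of one of the following two kinds.
\begin{itemize}
\item[(i)] It is open, $p=1$, and $|z_0-z_1|$ and all sides of $D_1$ are at least $\ell(D_1)/20$.
\item[(ii)] It is closed, and comes from a cut of a lattice cube $D$ of side $\ell$ with $u-a_i\ge\ell/3$, $b_i-v\ge\ell/3$ and $v-u\ge\ell/20$, as follows. The number $p$ is even, and all marks have birth box $D$ and direction $i$. For odd $n$, $D_n=D^-$ and $z_n\in\{x_i=v\}$. For even $n$, $D_n=D^+$ and $z_n\in\{x_i=u\}$.
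\end{itemize}

\begin{theorem}\label{skeleton}
For every initial skeleton $\Sigma$ we have $\W(Q^\Sigma,\tilde Q^\Sigma)\le C$ with respect to $\rho$.
\end{theorem}

The proof refines the skeleton repeatedly. Consider a piece with marks $z,z'$ and a box $D$ whose longest side $\ell$ is large. Let $i$ be the first direction with $L_i=\ell$. At least two of the four integers $a_i+\lfloor k\ell/5\rfloor$, $1\le k\le4$, are at distance at least $\ell/12$ from both $z_i$ and $z_i'$. Cut $D$ at the first two, $u<v$. Start with $D^-$ if $z_i<v$, and with $D^+$ otherwise. Follow the piece until it leaves the current box. If it is then still in $D$, {\em switch} to the other box and continue. At each switch, record the mark with birth box $D$ and direction $i$ whose cell contains the current position. For a lattice path we record the position itself. We call this {\em splitting} the piece. The new boxes have between $1/3$ and $5/6$ of the volume of $D$.

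Let $\Sigma_0$ be initial and let $V_0$ be the largest volume of its boxes. Put $V_m=(5/6)^mV_0$ and $R_m=V_m^{1/d}$. Given a curve, we obtain $\Sigma_{m+1}$ from $\Sigma_m$ by splitting every piece whose box has volume greater than $V_{m+1}$. Each skeleton is understood to remember the earlier ones. We stop at the first $m$ with $R_m<R_*$, where $R_*$ is a large constant. If $R_0<R_*$ the theorem is trivial. Otherwise every $\Sigma_m$ has the following properties, with $R=R_m$ and constants that do not depend on $R_*$.
\begin{itemize}
\item[(A)] Every box $D_n$ has volume in $[V_m/3,V_m]$. Its sides and $|z_{n-1}-z_n|$ are at least $\ell(D_n)/20$. In particular, all sides are comparable to $R$.
\item[(B)] Let $z$ be an unpinned mark with birth box $\hat D$ and direction $i$, and let $D$ be one of the two adjacent boxes. Then $D\subset\hat D$. Each wall of $D$ that does not contain $z$ is either a wall of $\hat D$ parallel to $e_i$, or at distance at least $cR$ from $z$.
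\end{itemize}
Both follow by induction. A cut shortens only a longest side, and by a factor of at most three. Its two new walls are at distance at least $\ell/12$ from the old marks of the piece, and at least $\ell/5-1$ from each other and from the old walls parallel to them. Since $R_*$ is large, new walls miss the old cells, and $(D_n,y_{n-1},y_n)$ is admissible for all points of the cells. It follows that the same refinements are possible for the walk and for Brownian motion.

For the $n$th piece of a skeleton define
\[ k_n(y,y')=\frac{H_{D_n}(y,y')}{\tilde H_{D_n}(z_{n-1},z_n)\,\psi_{n-1}(y)\,\psi_n(y')}, \]
and set
\[ \tilde H(\Sigma)=\prod_n\tilde H_{D_n}(z_{n-1},z_n),\qquad Z(\Sigma)=\int\prod_nk_n(y_{n-1},y_n)\prod_n\kappa_n(dy_n), \]
with one integration for each mark. Every unpinned mark belongs to two pieces. Hence the integral of $\prod_nH_{D_n}(y_{n-1},y_n)$ over the cells is $\tilde H(\Sigma)Z(\Sigma)$.

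\begin{lemma}\label{taylor}
For every piece of $\Sigma_m$, with $R=R_m$,
\[ \log k_n(y,y')=\alpha_n(y)+\beta_n(y')+O(R^{-2}), \]
where $\alpha_n,\beta_n=O(R^{-1})$ and $\int\alpha_n\,d\kappa_{n-1}=\int\beta_n\,d\kappa_n=0$.
\end{lemma}

\begin{proof}
Write $D,z,z'$ for the box and the marks. A pinned mark contributes nothing below. Let $z$ have birth box $\hat D$ and direction $i$. By Lemma \ref{kernel}, up to an error $O(R^{-2})$, $\log k_n(y,y')$ is the sum of $g(y,y')-g(z,z')$, of
\[ \sum_{j\ne i}\,[f_j(y_j)-f_j(z_j)],\qquad f_j=\log(\phi_{D,j}/\phi_{\hat D,j}), \]
and of the corresponding sum for $z'$.

Let $s_j$ be the distance from $z_j$ to the ends of the $j$th side of $\hat D$. We claim that
\begin{equation}\label{fj}
|f_j'(z_j)|\le CR^{-2}\min\{s_j,R\},\qquad f_j''=O(R^{-2})\ \mbox{ between $z_j$ and $y_j$}.
\end{equation}
Fix a small constant $c'$. If $s_j\ge c'R$, then by (B) the point $z_j$ is at distance at least $c'R$ from the zeros of both sines, and \eqref{fj} is clear. If $s_j<c'R$, then by (B) the nearby wall of $\hat D$ is also a wall of $D$. Measuring $t$ from this wall, we have $f_j(t)={\rm const}+q(t/L)-q(t/\hat L)$. Here $\hat L\ge L\ge cR$ are the two side lengths, and $q(x)=\log(x^{-1}\sin\pi x)$ is smooth and even on $[-\frac12,\frac12]$. This gives \eqref{fj} again.

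Since $D\subset\hat D$, Lemma \ref{kernel} gives the same bounds for the derivatives of $g$. By Taylor's formula, $\log k_n$ is $O(R^{-2})$ plus a sum of terms $c_j(y_j-z_j)$ with $|c_j|\le CR^{-2}\min\{s_j,R\}$, and of similar terms in $y'$. By \eqref{cell} each such term is $O(R^{-1})$ and has mean $O(|c_j|/s_j)=O(R^{-2})$. Subtract the means.
\end{proof}

The lemma implies that $\int e^{\beta_n+\alpha_{n+1}}d\kappa_n=1+O(R^{-2})$. Suppose we multiply $q$ consecutive kernels and integrate out the intermediate points. The result $K$ then satisfies
\begin{equation}\label{chain}
\log K(y,y')=\alpha(y)+\beta(y')+O(qR^{-2}),
\end{equation}
where $\alpha$ comes from the first kernel and $\beta$ from the last. In the same way, for a skeleton with $p$ pieces,
\begin{equation}\label{Zbound}
|\log Z(\Sigma)|\le C\,p\,R^{-2}.
\end{equation}

\subsection{Proof of Theorem \ref{skeleton}}

Fix a possible value $\Sigma$ of $\Sigma_m$, with $R=R_m\ge R_*$. We write the next skeleton as $\Sigma'=(\xi_1,\dots,\xi_p)$, where $\xi_n$ is the outcome of splitting the $n$th piece. Let $|\xi_n|\ge1$ be its number of pieces. If the piece is not split, $\xi_n$ takes only one value. By the strong Markov property, conditioning $\tilde Q^\Sigma$ and $Q^\Sigma$ on $\Sigma'$ gives $\tilde Q^{\Sigma'}$ and $Q^{\Sigma'}$, and
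\[ \tilde Q^\Sigma(\Sigma')=\frac{\tilde H(\Sigma')}{\tilde H(\Sigma)},\qquad Q^\Sigma(\Sigma')=\frac{\tilde H(\Sigma')\,Z(\Sigma')}{\tilde H(\Sigma)\,Z(\Sigma)} . \]
Let $P=\sum_{\Sigma'}\tilde Q^\Sigma(\Sigma')\,Q^{\Sigma'}$. Under $P$ the walk chooses the next skeleton and Brownian motion fills it in. The density of $P$ with respect to $Q^\Sigma$ is $Z(\Sigma)/Z(\Sigma')$. We will show that
\begin{equation}\label{step}
\W(P,Q^\Sigma)\le C/R .
\end{equation}

This implies the theorem. Let $P_m$ be the average of $Q^{\Sigma_m}$ when $\Sigma_m$ is sampled from $\tilde Q^{\Sigma_0}$. Then $P_0=Q^{\Sigma_0}$, and \eqref{step} gives $\W(P_m,P_{m+1})\le C/R_m$. These bounds form a geometric series with sum at most $C/R_*$. At the final stage all boxes have diameter at most $CR_*$, and corresponding pieces lie in the same closed box. So at that stage $\W(P_m,\tilde Q^{\Sigma_0})\le CR_*$.

We prove \eqref{step} in three steps. Write $Q_n=Q_{D_n}^{y_{n-1},y_n}$.

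\medskip\noindent{\em Step 1: $\int e^{c|\xi_n|}\,dQ_n\le C$.} Abbreviate $(D_n,y_{n-1},y_n)$ to $(D,y,y')$. Run an unconditioned Brownian motion from $y$ until it leaves $D$, and let $Y_q$ be its position at the $q$th switch. For $q\ge1$,
\[ Q_n\{|\xi_n|>q\}=\E^y\Big[\frac{H_D(Y_q,y')}{H_D(y,y')};\ \mbox{at least $q$ switches occur}\Big]. \]
The triple $(D,Y_q,y')$ is admissible, so by Lemma \ref{kernel} the ratio is at most $C/\phi_D(y)$. By the same lemma applied to the starting box $D^\pm$, the first switch occurs with probability at most $C\phi_{D^\pm}(y)\le C\phi_D(y)$. By gambler's ruin in the direction of the cut, each further switch has conditional probability at most $1-c$. Hence $Q_n\{|\xi_n|>q\}\le C(1-c)^q$.

\medskip\noindent{\em Step 2: replacing $\xi_n$ by $\xi_n^*$ changes $\log Z(\Sigma')$ by at most $C(|\xi_n|+|\xi_n^*|)R^{-2}$.} Integrate out all points other than $y=y_{n-1}$ and $y'=y_n$. This gives
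\[ Z(\Sigma')=Z_0\iint K(y,y')\,w(y,y')\,\kappa_{n-1}(dy)\,\kappa_n(dy'). \]
Here $K$ is as in \eqref{chain} with $q=|\xi_n|$. The constant $Z_0$ and the function $w$ do not depend on $\xi_n$, and $w$ is normalized to have mean one. Each of $y,y'$ enters at most one of the kernels that make up $w$, and each kernel is $e^{O(1/R)}$. So $w=1+O(R^{-1})$, however long the rest of the skeleton is. Since $\alpha$ and $\beta$ have mean zero,
\[ \iint e^{\alpha+\beta}w=1+\iint(\alpha+\beta)(w-1)+O(R^{-2})=1+O(R^{-2}). \]
Thus $\log Z(\Sigma')=\log Z_0+O(|\xi_n|R^{-2})$, as required.

\medskip\noindent{\em Step 3: the coupling.} Let ${\bf y}=(y_n)$ be the points belonging to the marks of $\Sigma$, and let $\gamma_1,\dots,\gamma_p$ be the pieces between them. Under $P$, given ${\bf y}$, the pieces have density proportional to $1/Z(\Sigma')$ with respect to $\bigotimes_nQ_n$. Condition also on $\gamma_1,\dots,\gamma_{n-1}$ and integrate out the later pieces. Then $\gamma_n$ has a density $F(\xi_n)$ with respect to $Q_n$, and by Step 2
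\[ |\log F(\xi_n)-\log F(\xi_n^*)|\le CR^{-2}(|\xi_n|+|\xi_n^*|). \]
By Lemma \ref{box}(a), $Q_n$ is $CR$-expanding. By Step 1 we can apply Lemma \ref{expand}(b) with $M=|\xi_n|$. It shows that the conditional law of $\gamma_n$ is within $C/R$ of $Q_n$. Couple the pieces one after another. The distance between two concatenations is at most the largest distance between corresponding pieces, so
\begin{equation}\label{giveny}
\W\big(P(\cdot\mid{\bf y}),\,Q^\Sigma(\cdot\mid{\bf y})\big)\le C/R .
\end{equation}

It remains to couple the points. Under $Q^\Sigma$, and under each $Q^{\Sigma'}$, the point $y_n$ enters at most two kernels. So its conditional density with respect to $\kappa_n$, given any collection of the other points, is $e^{O(1/R)}$. Use both parts of Lemma \ref{expand}, with $M=1$, for one point after another. In each case the law of ${\bf y}$ is within $C/R$ of $\bigotimes_n\kappa_n$ in the maximum norm. Hence the laws of ${\bf y}$ under $P$ and $Q^\Sigma$ are within $C/R$ of each other. By Lemma \ref{box}(b), moving ${\bf y}$ by $C/R$ moves $Q^\Sigma(\cdot\mid{\bf y})$ by at most $C/R$. With \eqref{giveny} this proves \eqref{step}. \qed

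\subsection{Proofs of Proposition \ref{local} and Theorem \ref{path}}\label{proofsec}

\begin{proof}[Proof of Proposition \ref{local}]
Let $R$ be large, write $U=U_{R,x}$, and pick $\gamma^0\in U$. Let $m_j=\min\gamma^0_j$, and let $i$ be a direction in which $\gamma^0$ has width at least $R$. Let $D$ be the cube of side $2\lceil3R\rceil$ centered at $(\lfloor m_j\rfloor)_j$. Cut it in direction $i$ at $u=\lfloor m_i+R/4\rfloor$ and $v=\lfloor m_i+3R/4\rfloor$. This cut is as in (ii). Let $\loops$ be the set of loops in $D$ that meet both $\{x_i=u\}$ and $\{x_i=v\}$. Then $U^{R/10}\subset\loops$.

The alternate visits to the two hyperplanes divide a loop of $\loops$ cyclically into $2n$ pieces. There are $n$ {\em odd} pieces, which go from $u$ to $v$ in $D^-$, and $n$ {\em even} ones, which return in $D^+$. Let
\[ \nu_n=\sum_\Sigma\tilde H(\Sigma)Z(\Sigma)\,Q^\Sigma,\qquad \tilde\nu_n=\sum_\Sigma\tilde H(\Sigma)\,\tilde Q^\Sigma, \]
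where the sums are over the initial skeletons of this cut with $2n$ pieces. As measures on unrooted loops,
\begin{equation}\label{decomp}
\mu|_{\loops}=\sum_{n\ge1}\frac{\nu_n}n,\qquad \tilde\mu|_{\loops}=\sum_{n\ge1}\frac{\tilde\nu_n}n .
\end{equation}
Decompositions of this kind are well known (see for example \cite{We}), and we recall the reason. The measure $t_\gamma\,\mu(d\gamma)$ is the integral over $z$ and $t$ of the unnormalized bridge measures from $z$ to $z$. Restrict it to the loops of $\loops$ that have $2n$ pieces and are rooted in an odd piece, and apply the strong Markov property at the ends of the pieces. The last and first segments are a path in $D^-$ to $z$ and a path from $z$ to the boundary of $D^-$. By the Markov property, integrating over $z$ joins them into a single odd piece, with a time in it chosen by Lebesgue measure. Let $t_1$ be the duration of the first piece, and let $t_{\rm odd}$ be the total duration of the odd pieces. For $f\ge0$ independent of the root and supported on the loops of $\loops$ with $2n$ pieces, we get
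\[ \int f\,t_{\rm odd}\,d\mu=\int f\,t_1\,d\nu_n=\frac1n\int f\,t_{\rm odd}\,d\nu_n . \]
The first equality uses that the root is uniform in time under $\mu$, and the second uses cyclic symmetry. Replacing $f$ by $f/t_{\rm odd}$ gives the first half of \eqref{decomp}. The second half is the same with sums in place of integrals.

Let $F=1/Z(\Sigma)$, which is a function of the unrooted loop. By \eqref{decomp} and Theorem \ref{skeleton},
\begin{equation}\label{Fmu}
\W(\tilde\mu|_{\loops},\,F\mu|_{\loops})\le C\qquad\mbox{with respect to }\rho_\circ .
\end{equation}
The mass of $\nu_n$ is at most $C(1-c)^n$. Indeed, the last Poisson kernel is $O(R^{1-d})$, the starting point ranges over an area $O(R^{d-1})$, and each of the other crossings has probability at most $1-c$. Put $t=1/R$. Then \eqref{Zbound} gives, for large $R$,
\[ \int_{\loops}F^s\,d\mu\le\sum_nC(1-c)^ne^{Cn/R}\le C,\qquad |s|\le1/t . \]

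Let $r$ be a constant that exceeds the bound in \eqref{Fmu} and the radius $C\ell(D)t$ of Lemma \ref{box}(c). Let $E=A^r$, which lies in $\loops$ when $R$ is large. By \eqref{Fmu}, H\"older's inequality and Lemma \ref{box}(c),
\[ \tilde\mu(A)\le\int_EF\,d\mu\le C^t\mu(E)^{1-t}\le C^t\mu(A^{2r}), \]
\[ \mu(A)^{1-t}\le\mu(E)\le\Big(\int_EF\,d\mu\Big)^{1-t}\Big(\int_{\loops}F^{-(1-t)/t}\,d\mu\Big)^t\le C^t\,\tilde\mu(A^{2r})^{1-t}. \]
Since $C^t$ and $C^{t/(1-t)}$ are $1+O(1/R)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{path}]
Apply Theorem \ref{skeleton} to $D=(-n,n)^d$, $z_0=0$, $z_1=ne_1$, and extend both curves to be constant after they end. Parametrize the graph of the time change by the sum of its coordinates. We obtain curves $S^n,B^n$ and nondecreasing functions $a^n,b^n$ from $[0,\infty)$ to itself with
\[ a^n(s)+b^n(s)=s,\qquad |S^n(a^n(s))-B^n(b^n(s))|\le C . \]
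By Lemma \ref{kernel}, $H_D(x,z_1)/H_D(0,z_1)\to1$ locally uniformly in $x$, and likewise for $\tilde H_D$. So $S^n$ and $B^n$ converge in law to $S$ and $B$. The functions $a^n,b^n$ are $1$-Lipschitz. Hence the quadruples are tight for local uniform convergence, and a subsequential limit $(S,B,a,b)$ satisfies the same two relations. One of $a,b$ tends to infinity. Since $S$ and $B$ are both unbounded, so does the other. Set $\sigma_k=b(\min\{s:a(s)=k\})$.
\end{proof}

\subsection{Expanding measures}\label{expsec}

Part (a) of Lemma \ref{expand} is an integrated form of an isoperimetric inequality of Bobkov \cite{Bob}; see also \cite{KLM}. Bounds on $\W$ for log-Lipschitz perturbations of strongly log-concave measures, which are related to part (b), can be found in \cite{KMP}.

\begin{proof}[Proof of Lemma \ref{expand}]
(a) Let $E$ be the support and let $A\subset E$ be compact. Then $(1-t)A+tE\subset A^{Kt}$, so $Q(A^{Kt})\ge Q(A)^{1-t}Q(E)^t=Q(A)^{1-t}$. Inner regularity gives the general case.

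(b) Replacing $M$ by $M/b$ and $\epsilon$ by $b\epsilon$, we may take $b=1$. By Jensen's inequality, $\int e^{\epsilon M}dQ\le e^\epsilon$ and $\int e^{-\epsilon M}dQ\ge e^{-\epsilon}$. Since $\int F\,dQ=1$, the hypothesis then gives $|\log F|\le\epsilon(M+1)$. Hence $\int F^{\pm1/\epsilon}dQ\le e^2$, and H\"older's inequality yields
\[ e^{-2\epsilon}Q(A)^{1+\epsilon}\le P(A)\le e^{2\epsilon}Q(A)^{1-\epsilon}. \]
As $e^2<8$, it follows that
\begin{equation}\label{small}
Q(A)^{1+4\epsilon}\le P(A)\le Q(A)^{1-4\epsilon}\qquad\mbox{if } Q(A)\le1/2 .
\end{equation}
Let $r>4K\epsilon$. If $Q(A)\le1/2$, then \eqref{small} and expansion give $P(A)\le Q(A^r)$. Otherwise let $E$ be the complement of $A^r$. Then $E^{4K\epsilon}$ lies in the complement $A'$ of $A$, so
\[ Q(E)\le Q(A')^{1/(1-4\epsilon)}\le Q(A')^{1+4\epsilon}\le P(A'). \]
Again $P(A)\le Q(A^r)$. Now apply \eqref{strassen}.
\end{proof}

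Brownian motion in a box has a log-concave law once its duration is fixed. The next lemma will let us integrate over the duration. Write $I(p)=-p\log p-(1-p)\log(1-p)$.

\begin{lemma}\label{line}
{\rm (a)} Let $m$ be a probability measure on $\R$ with a positive continuous density $f$. If $I(m(-\infty,\tau))\le Kf(\tau)$ for all $\tau$, then $m$ is $2K$-expanding.

{\rm (b)} Let $0<t<1$, let $J$ be an interval, and let $m$ be a $\sigma$-finite measure on $\R$ with $m(E+J)\ge m(E)^{1-t}$ for all Borel $E$. If $g,h\ge0$ and $h(\tau')\ge g(\tau)^{1-t}$ whenever $\tau'\in\tau+J$, then $\int h\,dm\ge(\int g\,dm)^{1-t}$.
\end{lemma}

\begin{proof}
(a) For compact $A$ and $r>0$, the set $A^r$ is a finite union of intervals. Let $\tau_k$ be their endpoints and let $p(r)=m(A^r)$. The indicator of $A^r$ is almost surely a function of the indicators of the sets $(-\infty,\tau_k)$. By subadditivity of entropy, the right derivative of the continuous function $p$ satisfies
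\[ p'=\sum_kf(\tau_k)\ge\frac1K\sum_kI(m(-\infty,\tau_k))\ge\frac{I(p)}K\ge\frac pK\log\frac1p . \]
Hence $p(r)\ge p(0)^{\exp(-r/K)}$. Finally, $e^{-2t}\le1-t$ for $t\le1/2$.

(b) Let $E_s=\{g^{1-t}>s\}$. Then $E_s+J\subset\{h>s\}$, so
\[ \int h\,dm\ge\int_0^\infty m(E_s)^{1-t}\,ds=\int_0^\infty\|1_{E_s}\|_{L^{1/(1-t)}(m)}\,ds\ge\|g^{1-t}\|_{L^{1/(1-t)}(m)} \]
by Minkowski's inequality.
\end{proof}

\subsection{Brownian motion in a box}

Here we prove Lemma \ref{box}. By scaling we may assume that $\ell(D)=1$. Let $p_T(x,y)$ be the transition density of Brownian motion killed on leaving $D$.

\medskip\noindent{\em Fixed duration.} For $x,y\in D$, let $Q_T^{x,y}$ be the law of the Brownian bridge of duration $T$ from $x$ to $y$, conditioned to stay in $D$. Let $Q_T^\circ$ be the mixture of the $Q_T^{x,x}$ with weight proportional to $p_T(x,x)\,dx$. Rescale time linearly to $[0,1]$ and use the supremum norm, which dominates $\rho$ and $\rho_\circ$. Gaussian measures are log-concave, and this property is preserved by taking the product with Lebesgue measure, by affine maps, and by restriction to convex sets \cite{Bor}. So $Q_T^{x,y}$ and $Q_T^\circ$ are $1$-expanding by Lemma \ref{expand}(a). We claim that
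\begin{equation}\label{lip}
\begin{split}
\W(Q_T^{x,y},Q_{T'}^{x',y'})&\le C\,\big(|x-x'|+|y-y'|+|\log(T/T')|\big),\\
\W(Q_T^\circ,Q_{T'}^\circ)&\le C\,|\log(T/T')| .
\end{split}
\end{equation}

First keep $T$ fixed, and move the endpoints and the walls by at most $\eta$. Then the law moves by at most $\eta$. We use a monotone coupling of Gibbs samplers, in the spirit of \cite{CH}. The coordinates are independent, so consider one of them, in an interval $[a,b]$. Observe it and constrain it only at the times $kT/2^n$, taken cyclically in the case of $Q_T^\circ$. Given the other values, each value is normal, centered at the average of its two neighbors, and conditioned to lie in $[a,b]$. Every quantile of this law is nondecreasing in $a$, $b$ and the center, and it increases by $\eta$ when all three do. So two Gibbs samplers driven by the same uniform variables stay within $\eta$ of each other if they start so. Each converges to its stationary law by Doeblin's condition. Let the number of sweeps, and then $n$, tend to infinity.

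To change $T$ into $T'$ when $|\log(T/T')|\le1$, dilate space about a point of $D$ by $\sqrt{T'/T}$. This moves the path, its endpoints and the walls by $O(|\log(T/T')|)$. Then move the endpoints and walls back as above. For larger ratios \eqref{lip} is trivial.

As $y$ tends to a point of a face, $Q_T^{x,y}$ converges in $\W$ by \eqref{lip}. Its finite dimensional distributions identify the limit as Brownian motion conditioned to leave $D$ at that point at time $T$. The bound \eqref{lip} and the expansion property pass to the limit.

\medskip\noindent{\em Proof of {\rm (c)}.} The restriction of $\mu$ to loops in $D$ is $\int_\R\theta(e^\tau)\,Q^\circ_{e^\tau}\,d\tau$. Here $\theta(T)=\int_Dp_T(x,x)\,dx=\sum_ke^{-E_kT}$, and the $E_k>0$ are the Dirichlet eigenvalues of $-\Delta/2$. Let $J=[-3t,-2t]$. If $\tau'\in\tau+J$, then $e^{\tau'}\le(1-t)e^\tau$, and so $\theta(e^{\tau'})\ge\theta(e^\tau)^{1-t}$ by subadditivity of $x\mapsto x^{1-t}$. By \eqref{lip} and expansion,
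\[ \theta(e^{\tau'})\,Q^\circ_{e^{\tau'}}(A^{Ct})\ge\big[\theta(e^\tau)\,Q^\circ_{e^\tau}(A)\big]^{1-t}. \]
Lebesgue measure satisfies $|E+J|\ge|E|+t\ge|E|^{1-t}$ for nonempty $E$. Now apply Lemma \ref{line}(b).

\medskip\noindent{\em The law of the duration.} From now on $(D,x,y)$ is admissible. The eigenfunction expansion shows that $u_T(x,y)=p_T(x,y)/(\phi_D(x)\phi_D(y))$ extends continuously to $\bar D\times\bar D$. Since $|\sin k\vartheta|\le k|\sin\vartheta|$ and $\sum_{k\ge2}k^2e^{-\pi^2(k^2-1)/2}<1/2$, it also shows that
\begin{equation}\label{largeT}
u_T(x,y)\asymp e^{-E_1T}\quad\mbox{for } T\ge1,\qquad E_1=\sum_j\frac{\pi^2}{2L_j^2}\asymp1 .
\end{equation}
The joint density of the exit time and exit point is half the normal derivative of $p_T$. Therefore $Q_D^{x,y}=\int Q^{x,y}_{e^\tau}\,m(d\tau)$, where $m=m^{x,y}$ has density proportional to $f(\tau)=e^\tau u_{e^\tau}(x,y)$.

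To control small $T$, put $\beta=T^{-1/2}$ and
\[ Y(\beta)=(2\pi T)^{d/2}\,e^{\|x-y\|^2/(2T)}\,u_T(x,y). \]
For $x,y\in D$ this is a constant multiple of the probability that the bridge of duration $T$ from $x$ to $y$ stays in $D$. That is the probability that a standard bridge lies in $\beta{\cal K}$, where ${\cal K}$ is a fixed convex set containing $0$. So $Y$ is nondecreasing and log-concave, and by continuity this remains true for $y$ in a face. By \eqref{largeT}, $Y(1)\le CY(1/2)$, and hence $0\le(\log Y)'\le C$ on $[1,\infty)$. We conclude that
\[ (\log f)'(\tau)=\tfrac12\|x-y\|^2e^{-\tau}+O(e^{-\tau/2})\quad(\tau\le0),\qquad f(\tau)\asymp e^\tau\exp(-E_1e^\tau)\quad(\tau\ge0). \]

Since $\|x-y\|\asymp1$, these estimates give $\int f\asymp1$, $f(\tau)\ge\exp(-Ce^{|\tau|})$, and
\begin{equation}\label{moment}
\int\exp(ce^{-\tau})\,m(d\tau)\le C .
\end{equation}
Let $q(\tau)$ be $m(-\infty,\tau)$ for $\tau\le0$ and $m(\tau,\infty)$ for $\tau>0$. The same estimates give $q(\tau)\asymp e^{-|\tau|}f(\tau)$. Therefore $I(q)\le q\log(e/q)\le Cf$. By Lemma \ref{line}(a), $m$ is $K$-expanding for a constant $K$.

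\medskip\noindent{\em Proof of {\rm (a)}.} By \eqref{lip} and expansion at fixed duration, $Q^{x,y}_{e^{\tau'}}(A^{Ct})\ge Q^{x,y}_{e^\tau}(A)^{1-t}$ whenever $|\tau-\tau'|\le2Kt$. Apply Lemma \ref{line}(b) to $m$ with $J=[-2Kt,2Kt]$.

\medskip\noindent{\em Proof of {\rm (b)}.} Let $\eta=|x-x'|+|y-y'|$. We may assume that $\eta$ is small, since all the curves lie in $\bar D$. It is enough to show that
\begin{equation}\label{grad}
|\log u_T(x,y)-\log u_T(x',y')|\le C\eta/T .
\end{equation}
Indeed, Lemma \ref{expand}(b) with $M=e^{-\tau}$ and \eqref{moment} then give $\W(m^{x,y},m^{x',y'})\le C\eta$, and \eqref{lip} finishes the proof.

Since $u_T$ is a product over coordinates and all sides are comparable to one, it suffices to prove \eqref{grad} for the interval $(0,\pi)$. Define $\Theta$ by $\Theta(\cos r)=\sum_{k\in\Z}e^{-k^2T/2}\cos kr$. Then $2\pi p_T(x,y)=\Theta(\cos(x-y))-\Theta(\cos(x+y))$, so
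\begin{equation}\label{sphere}
u_T(x,y)=\frac1{2\pi}\int_{-1}^1\Theta'(\cos x\cos y+s\sin x\sin y)\,ds .
\end{equation}
By Jacobi's triple product formula, $\Theta(w)$ is a positive constant times $\prod_{n\ge1}(1+w/c_n)$, where $c_n=\cosh((n-\frac12)T)$. Thus $\Theta'(w)=\Theta(w)\sum_n(w+c_n)^{-1}>0$ on $[-1,1]$. For $0<r<\pi$,
\[ \Big|\frac d{dr}\log\Theta'(\cos r)\Big|\le2\sum_{n\ge1}\frac{\sin r}{\cos r+c_n}\le\frac4T\int_0^\infty\frac{\sin r\,dv}{\cos r+\cosh v}=\frac{4r}T . \]
The argument of $\Theta'$ in \eqref{sphere} is $\cos r$, where $r$ is the distance on the unit sphere between points with colatitudes $x,y$ whose longitudes differ by $\arccos s$. This distance is $1$-Lipschitz in $x$ and in $y$, and \eqref{grad} follows. \qed

\subsection{Poisson kernels}\label{kernelsec}

It remains to prove Lemma \ref{kernel}. The point is that the error is relative and uniform up to the edges of the box. Take all $a_j=0$. Let $G$ be the Dirichlet Green's function of $-\Delta$ in $D$, and put
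\[ \Gamma(x,y)=\frac{G(x,y)}{\phi_D(x)\,\phi_D(y)} . \]
Since $G=\frac12\int_0^\infty p_T\,dT$, \eqref{largeT} and scaling give $\Gamma\ge cR^{2-d}$.

Suppose that $|x-y|\ge R/200$. After a reflection we may assume that $y_j-x_j\ge R/200$ for some $j$. Separation of variables gives
\begin{equation}\label{series}
G(x,y)=\sum_k\ \prod_{l\ne j}\Big[\frac2{L_l}\sin\frac{\pi k_lx_l}{L_l}\sin\frac{\pi k_ly_l}{L_l}\Big]\cdot\frac1\zeta\cdot\frac{\sinh(\zeta x_j)\sinh(\zeta(L_j-y_j))}{\sinh(\zeta L_j)},
\end{equation}
where $k=(k_l)_{l\ne j}$ has positive integer entries and $\zeta^2=\sum_l(\pi k_l/L_l)^2$. Note that $\zeta\asymp|k|/R$.

Divide the $k$th term by $\phi_D(x)\phi_D(y)$. The ratio $\sin(k_l\vartheta)/\sin\vartheta$ is a polynomial in $\cos\vartheta$. The ratio $\sinh(\zeta t)/\sin(\pi t/L_j)$ is smooth and even for $|t|\le L_j-R/200$, a range that contains both $x_j$ and $L_j-y_j$. So the divided term is smooth up to the boundary, and its normal derivatives vanish on the walls. Its derivatives of order $n\le2$ are at most
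\[ CR^{2-d-n}\,|k|^C\,e^{-\zeta(y_j-x_j)}\le CR^{2-d-n}\,|k|^C\,e^{-c|k|}. \]
Summing over $k$, we find that $\Gamma\asymp R^{2-d}$ and that the derivatives of $\log\Gamma$ of order $n=1,2$ are $O(R^{-n})$. Moreover the normal derivatives of $\log\Gamma$ vanish on the walls.

For $y$ in a face normal to $e_i$, the Poisson kernel is the inward normal derivative of $G$, that is,
\begin{equation}\label{HG}
H_D(x,y)=\frac\pi{L_i}\,\Gamma(x,y)\,\phi_D(x)\,\phi_D^i(y).
\end{equation}
This gives the bounds on $g$ and its second derivatives. For a coordinate within $R/200$ of a wall, the bound on the first derivative follows by integrating the second derivative from that wall. For the other coordinates the bound $O(R^{-1})$ is enough.

Now let $D$ be a large lattice box. Let $\tilde G$ be the Dirichlet Green's function of the operator $f\mapsto\sum_{x'\sim x}(f(x)-f(x'))$, and let $\tilde\Gamma(x,y)=\tilde G(x,y)/(\phi_D(x)\phi_D(y))$. Then $\tilde G$ is given by \eqref{series} with three changes. The sum is restricted to $k_l<L_l$, the number $\zeta$ in the last factor is replaced by $\tilde\zeta$, and $1/\zeta$ is replaced by $1/\sinh\tilde\zeta$, where
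\[ \sinh^2\frac{\tilde\zeta}2=\sum_{l\ne j}\sin^2\frac{\pi k_l}{2L_l}. \]
In this range of $k$ we have $\tilde\zeta\asymp\zeta$, and both $\tilde\zeta$ and $\sinh\tilde\zeta$ equal $\zeta+O(|k|^3R^{-3})$. Between $\zeta$ and $\tilde\zeta$, the logarithmic derivative with respect to $\zeta$ of the last factor in \eqref{series} is $O(R)$. Hence the $k$th terms of $\Gamma$ and $\tilde\Gamma$ differ by at most $CR^{-d}|k|^Ce^{-c|k|}$. The terms of $\Gamma$ with some $k_l\ge L_l$ contribute $O(e^{-cR})$. Therefore $\tilde\Gamma=\Gamma\,[1+O(R^{-2})]$ at all pairs of lattice points of $D$ at distance at least $R/200$.

Finally, let $y$ be a lattice point of a face normal to $e_i$, and let $y^*$ be its neighbor in $D$. Then
\[ \tilde H_D(x,y)=\tilde G(x,y^*)=\sin(\pi/L_i)\,\tilde\Gamma(x,y^*)\,\phi_D(x)\,\phi^i_D(y). \]
Since the normal derivative of $\Gamma$ vanishes at $y$, we have $\Gamma(x,y^*)=\Gamma(x,y)\,[1+O(R^{-2})]$. Comparison with \eqref{HG} completes the proof. \qed

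\begin{thebibliography}{99}

\bibitem{Bob} S. G. Bobkov, Isoperimetric and analytic inequalities for log-concave probability measures, Ann. Probab. {\bf 27} (1999), 1903--1921.

\bibitem{Bor} C. Borell, Convex measures on locally convex spaces, Ark. Mat. {\bf 12} (1974), 239--252.

\bibitem{CH} I. Corwin and A. Hammond, Brownian Gibbs property for Airy line ensembles, Invent. Math. {\bf 195} (2014), 441--508.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, On a new law of large numbers, J. Analyse Math. {\bf 23} (1970), 103--111.

\bibitem{KLM} R. Kannan, L. Lov\'asz, and R. Montenegro, Blocking conductance and mixing in random walks, Combin. Probab. Comput. {\bf 15} (2006), 541--570.

\bibitem{KMP} K. A. Khudiakova, J. Maas, and F. Pedrotti, $L^\infty$-optimal transport of anisotropic log-concave measures and exponential convergence in Fisher's infinitesimal model, arXiv:2402.04151.

\bibitem{KMT} J. Koml\'os, P. Major, and G. Tusn\'ady, An approximation of partial sums of independent RV's and the sample DF. I, Z. Wahrsch. Verw. Gebiete {\bf 32} (1975), 111--131.

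\bibitem{LT} G. F. Lawler and J. A. Trujillo Ferreras, Random walk loop soup, Trans. Amer. Math. Soc. {\bf 359} (2007), 767--787.

\bibitem{LW} G. F. Lawler and W. Werner, The Brownian loop soup, Probab. Theory Related Fields {\bf 128} (2004), 565--588.

\bibitem{P} Y. Pang, Universality for the 2D random walk loop soup, arXiv:2603.13161.

\bibitem{Q} W. Qian, Coupling Brownian loop soups and random walk loop soups at all polynomial scales, arXiv:2601.02992.

\bibitem{SS} A. Sapozhnikov and D. Shiraishi, On Brownian motion, simple paths, and loops, Probab. Theory Related Fields {\bf 172} (2018), 615--662.

\bibitem{St} V. Strassen, The existence of probability measures with given marginals, Ann. Math. Statist. {\bf 36} (1965), 423--439.

\bibitem{V} C. Villani, {\em Optimal Transport: Old and New}, Springer, 2009.

\bibitem{We} W. Werner, On the spatial Markov property of soups of unoriented and oriented loops, in {\em S\'eminaire de Probabilit\'es XLVIII}, Springer, 2016.

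\end{thebibliography}

\end{document}
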